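# On the Minimum Strength of Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random first order transition theory attributes the yielding of a glass to rearrangements catalyzed by stress. Its estimate of the strength credits a rearranging region of any shape with the elastic energy per particle that a sphere would release. We remove this approximation. At Poisson's ratio 1/3, typical of metallic glasses, we prove that no region releases more than $(5/4)^{3/2}$ times as much energy as a sphere of the same surface area. Averaged over orientations, no region releases more than that sphere. These inequalities bound the strength from both sides, with shape entropy included. When the cost of a region is set by its interface area, the strength minimized over all shapes and growth routes lies between 0.84 and 1 times an explicit value.

---

A solid fails by the easiest route open to it. Any calculation that follows one route, such as Frenkel's rigid sliding of atomic planes [1], can therefore only overestimate the strength. For crystals the overestimate is enormous, because dislocations provide a far cheaper route. A theory of the strength of glasses faces the same risk. To guarantee a strength, one must control all the competing routes at once.

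Wisitsorasak and Wolynes [2] calculated the strength of glasses from the random first order transition (RFOT) theory [3–6], and found values close to the measured ones. Their treatment of stress has since been applied to shear bands [7] and thermal avalanches [8]. It uses the elastic solution for a spherical region for all shapes, including strings and percolation clusters. This step has been supported by a hydrodynamic analogy [2] and by comparing needles with spheres [9], but its error has not been bounded. There is reason for concern, since elasticity is known to favor flat nuclei [10] and aligned arrays of rearrangements [11]. In this paper we bound the elastic energy that a region of arbitrary shape can release, and so obtain a lower limit on the strength.

We first recall the RFOT estimate. A region containing $N$ movable units, or beads, each of volume $V_b$, can pass to a new local minimum at the price of a mismatch energy at its boundary. It gains a free energy $f\ge0$ per bead from configurational entropy and from the energy frozen in at the glass transition [5]. While it rearranges, the region supports no shear, so it also releases an elastic energy $W$ [2,12].

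Let $G$ be the shear modulus, $\nu$ Poisson's ratio and $\tau$ the traceless part of the applied stress. We measure the load by $\sigma=(\tau:\tau/2)^{1/2}$, which is the shear stress in simple shear. For a sphere [13,14],

$$
W=\kappa uN,\qquad u=\frac{\sigma^2V_b}{2G},\qquad \kappa=\frac{15(1-\nu)}{7-5\nu}.
$$

Ramified clusters have a free energy $\phi N$ at zero stress, once the entropy of their shapes is counted [6]. Assigning them the spherical value of $W$ makes their growth barrierless at the stress [2]

$$
\sigma^*=\sqrt{\frac{2G\phi}{\kappa V_b}},\qquad 
\phi=3.20\,k_BT_K-1.91\,k_BT-\Delta c_pT_g\ln\frac{T_g}{T_K}. \tag{1}
$$

Here $T$ lies below the Kauzmann temperature $T_K$, and $\Delta c_p$ is the heat capacity jump per bead at the glass transition temperature $T_g$.

No fixed energy per bead can describe all shapes. A fluidized sheet of fixed thickness acts as a shear crack, and its $W/N$ grows without limit, at least as fast as $N^{1/2}$ (Supplementary Information, Section 4). A sheet also has a large interface, however, and it is the interface that costs free energy. This suggests comparing regions at equal surface area $S$. We define

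$$
n=\frac{S^{3/2}}{6\sqrt{\pi}\,V_b}, \tag{2}
$$

the number of beads in a sphere of area $S$. The classical isoperimetric inequality says that $N\le n$.

Our first result holds for every region and every direction of loading. The region may be branched, hollow or made of many separate pieces. In all cases

$$
\boxed{\,W\le\lambda\,\kappa u\,n\,},\qquad \lambda=\left(\frac54\right)^{3/2}c,\qquad
c=\max\left\{\frac{7-5\nu}{4(1+\nu)},\ \frac{7-5\nu}{8(1-\nu)}\right\}. \tag{3}
$$

The factor $c$ equals 1 at $\nu=1/3$. It stays below 1.06 for $0.30\le\nu\le0.42$, a range that covers most metallic glasses.

Our second result concerns the average $\overline W$ over all orientations of a region:

$$
\boxed{\,\kappa u\,N\le\overline W\le c\,\kappa u\,n\,}. \tag{4}
$$

At $\nu=1/3$ a sphere attains both limits. On average it is the least effective shape of a given volume and the most effective shape of a given area.

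The left side of equation (4) is a known bound of Hashin–Shtrikman type [15]. Equation (3) and the right side of equation (4) are, to our knowledge, new. The averaging in equation (4) is necessary. At $\nu=1/3$ a suitably oriented spheroid has $W>1.07\,\kappa un$, so the best possible constant in equation (3) lies between 1.07 and 1.40.

The proofs, given in the Supplementary Information, look at the region from every direction. Integrate its plastic strain along parallel rays. The resulting image vanishes outside the shadow of the region. At $\nu=1/3$ the elastic self-energy of the strain is exactly an average, over directions, of a planar energy of these images. A small shadow forces that energy to be large, and the surface area limits the size of the shadows.

The ray transform we use is familiar from tensor and strain tomography [16]. Averaging over projections is due to Mattila in the theory of capacities [17], and Luo and Shi recently used it to obtain a sharp inequality between perimeter and Riesz capacity [18]. Earlier bounds over all shapes for elastic nucleation, such as those for martensite [19], determine scaling exponents. Predicting a strength requires the constants as well.

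What do these inequalities imply for yielding? We follow the growth of a region by its area, that is, by $n$. Let $F_0(n)$ be the free energy profile of the unstressed glass, summed over all shapes. It includes the mismatch energy, the driving force and the shape entropy, whatever their forms. We assume that the unstressed ensemble is isotropic and that stress enters only through $W$. The profile under stress is then

$$
F_\sigma(n)=F_0(n)-k_BT\ln\left\langle e^{W/k_BT}\right\rangle_n ,
$$

where the brackets denote the unstressed average at fixed $n$.

Equation (3) bounds the exponential from above. Jensen's inequality and the left side of equation (4) bound its average from below. Writing $\bar N(n)=\langle N\rangle_n$, we obtain

$$
F_0(n)-\lambda\kappa u\,n\ \le\ F_\sigma(n)\ \le\ F_0(n)-\kappa u\,\bar N(n). \tag{5}
$$

A glass yields within a time $t$ when its barrier, $\sup_nF_\sigma(n)$, falls to $B=k_BT\ln(t/t_0)$, where $t_0$ is the attempt time. We define the strength $\sigma_Y$ as the least stress at which this happens, and suppose that the unstressed barrier exceeds $B$. Requiring $F_\sigma(n)\le B$ for all $n$ in equation (5) gives

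$$
\frac1\lambda\,\sup_n\frac{F_0(n)-B}{n}\ \le\ \frac{\kappa V_b\,\sigma_Y^2}{2G}\ \le\ \sup_n\frac{F_0(n)-B}{\bar N(n)}. \tag{6}
$$

Both limits involve only properties of the unstressed glass. If the regions that matter are compact, so that $\bar N\approx n$, the two limits on $\sigma_Y$ differ by a factor of only about $\sqrt\lambda$.

Equation (6) settles the status of the earlier estimate. For the ramified clusters of ref. [2], $F_0=\phi N$ and the area is proportional to $N$. Thus $n=(\chi N)^{3/2}$, where $\chi$ is the exposed area per bead divided by the area of one spherical bead. About ten of each bead's twelve contacts are exposed, so $\chi$ is near one. The right side of equation (6) equals $\phi$, and the supremum on the left occurs at $N=3B/\phi$. Hence

$$
0.52\,c^{-1/2}\chi^{-3/4}\left(\frac{\phi}{B}\right)^{1/4}\sigma^*\ \le\ \sigma_Y\ \le\ \sigma^*. \tag{7}
$$

Equation (1) is therefore a true upper bound for this ensemble under exact linear elasticity. The ramified route also has a guaranteed minimum strength, about $0.3\,\sigma^*$ when $\phi/B=0.1$.

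The bounds become much tighter when shape entropy is negligible, as at low temperature, or is already absorbed in the interface free energy. We can then minimize over individual routes without choosing a reaction coordinate. Take the free energy of a region to be

$$
F=\gamma n^x-fN-W,\qquad 0<x<1. \tag{8}
$$

The case $x=2/3$ is a mismatch proportional to area, as in the cluster free energies of refs. [6,8]. The case $x=1/2$ reproduces the wetted droplet law [3,4] for spheres. Its extension to other shapes through the area is an assumption.

A route is any family of regions whose area varies continuously from zero and which ends in a state with $F<0$. The barrier $\Delta F^\ddagger$ is the infimum, over routes, of the highest free energy along the route. Since $N\le n$, equation (3) gives

$$
F\ge\gamma n^x-(f+\lambda\kappa u)\,n
$$

for every region. The right side becomes negative only beyond its maximum, so every route must cross the value of $n$ at that maximum. On the other hand, a growing sphere is itself a route. With $D(g)=\max_n(\gamma n^x-gn)$, it follows that

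$$
D(f+\lambda\kappa u)\ \le\ \Delta F^\ddagger\ \le\ D(f+\kappa u).
$$

The function $D$ is decreasing, and $D(g)=B$ at $g=x\gamma^{1/x}[(1-x)/B]^{(1-x)/x}$. Provided this value exceeds $f$, the strength satisfies

$$
\boxed{\ \frac{(4/5)^{3/4}}{\sqrt c}\,\sigma_s\ \le\ \sigma_Y\ \le\ \sigma_s\ },\qquad
\sigma_s=\sqrt{\frac{2G}{\kappa V_b}\left[x\gamma^{1/x}\left(\frac{1-x}{B}\right)^{(1-x)/x}-f\right]}. \tag{9}
$$

The first term in the square bracket is $(4\gamma^3/27B)^{1/2}$ for $x=2/3$, and $\gamma^2/4B$ for $x=1/2$.

The prefactor on the left of equation (9) exceeds 0.84 at $\nu=1/3$ and 0.82 throughout $0.30\le\nu\le0.42$. For silica, with $\nu=0.17$, it exceeds 0.73. It does not depend on the temperature, the waiting time, the mismatch coefficient or the thermal history. For simple shear with $\nu=1/3$ and $f=0$, growth through the spheroids mentioned above narrows the interval to $0.84\le\sigma_Y/\sigma_s\le0.97$.

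A moderate shape entropy is easily allowed for. If it lowers the profile by at most a fraction $\theta<1$ of the mismatch energy, equation (6) gives the same lower bound with $\gamma$ replaced by $(1-\theta)\gamma$.

These results suggest two tests. First, both limits in equation (9) depend on the stress only through $\sigma$. The yield surface must then lie between two von Mises surfaces whose sizes differ by the factor $\sqrt\lambda$, which is 1.18 at $\nu=1/3$. Second, to leading order in the stress the profile is lowered by $\langle W\rangle_n$. By equation (4), the initial slope of the barrier against $u$ has a magnitude between $\kappa\bar N$ and $c\kappa n$, evaluated at the top of the barrier. Measuring that slope would bound the mean volume of the critical region from above and its area from below.

The elastic inequalities are exact within linear isotropic elasticity. Their application to glasses keeps the physical assumptions of the RFOT calculation: a continuum description of small regions, an initially unstressed matrix, and no cavitation or facilitation by earlier flow. We have not identified the optimal shape, and the interval (7) for ramified clusters remains wide. We have made no new comparison with experiment, since the absolute value of $\sigma_s$ inherits the uncertainties in $\gamma$ and $f$.

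Within these limits, the sphere is a reliable guide provided shapes are compared at equal area. Sheets can release arbitrarily more energy per bead than spheres, but they pay for it in interface. When the interface sets the cost, no sheet, string or array of rearranging regions can lower the strength of a typical metallic glass by more than 18 percent below the spherical value.

---

# Supplementary Information

## 1. The energy released by a fluidized region

Let $\Omega$ be a bounded open set with piecewise smooth boundary, volume $V=NV_b$ and area $S$. It lies in an infinite isotropic solid with $-1<\nu<1/2$. The energy density for an elastic strain $d$ is

$$
w(d)=G\left[|d|^2+\frac{\nu}{1-2\nu}(\operatorname{tr}d)^2\right],\qquad |d|^2=d:d .
$$

To fluidize $\Omega$, we allow an arbitrary square-integrable plastic strain $\varepsilon(\mathbf r)$ that is symmetric, traceless and zero outside $\Omega$. Optimizing over $\varepsilon$ removes the shear stiffness inside $\Omega$ and leaves the bulk modulus unchanged.

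Let $e(\mathbf v)$ be the strain of the additional displacement $\mathbf v$. The potential energy, including that of the load, changes by $\int w(e(\mathbf v)-\varepsilon)\,d^3r-\tau:M$, where $M=\int\varepsilon\,d^3r$. Therefore

$$
W=\sup_\varepsilon\{\tau:M-E[\varepsilon]\},\qquad E[\varepsilon]=\inf_{\mathbf v}\int w(e(\mathbf v)-\varepsilon)\,d^3r. \tag{S1}
$$

Any residual stiffness of the region would only reduce $W$.

The minimization over $\mathbf v$ is done in Fourier space in the usual way [20]. For a wave vector $\mathbf k$, put $\Pi=I-\hat{\mathbf k}\otimes\hat{\mathbf k}$ and $\eta=\Pi\,\tilde\varepsilon(\mathbf k)\,\Pi$, where a tilde denotes the Fourier transform. The displacement can adjust every component of the elastic strain except its transverse block, which is $-\eta$. The mixed components are best set to zero. The longitudinal component $a$ contributes

$$
\min_a\left[|a|^2+\frac{\nu}{1-2\nu}|a-\operatorname{tr}\eta|^2\right]=\frac{\nu}{1-\nu}|\operatorname{tr}\eta|^2 .
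$$

Writing $\eta^\circ$ for the traceless part of the $2\times2$ tensor $\eta$, we find

$$
E=G\int\frac{d^3k}{(2\pi)^3}\left(|\eta^\circ|^2+\beta|\operatorname{tr}\eta|^2\right),\qquad \beta=\frac{1+\nu}{2(1-\nu)}. \tag{S2}
$$

With $\beta_0=\min(1,\beta)$, the constants of the main text are

$$
\kappa=\frac{15}{2(3+\beta)},\qquad c=\frac{3+\beta}{4\beta_0}.
$$

The infimum of $E$ at fixed $M$ is a quadratic form on the five-dimensional space of symmetric traceless tensors. It is positive definite by equation (S9) below, so we may write it as $G\,M:\mathsf K^{-1}M$. Equation (S1) then gives $W=\tau:\mathsf K\tau/4G$.

Let $K_1,\dots,K_5$ be the eigenvalues of $\mathsf K$, with orthonormal eigentensors $M_i$. Rotations act irreducibly on this space, so the rotational average of $\mathsf K$ is a multiple of the identity. Thus

$$
W\le\frac{\sigma^2}{2G}\max_iK_i,\qquad \overline W=\frac{\sigma^2}{2G}\cdot\frac15\sum_iK_i. \tag{S3}
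$$

For completeness we derive the known left side of equation (4). Take the uniform trial strain $\varepsilon=M/V$ in $\Omega$. Equation (S2) gives

$$
M:\mathsf K^{-1}M\le\frac1V\int\Gamma_{\hat{\mathbf k}}(M)\,\rho(d\hat{\mathbf k}), \tag{S4}
$$

where

$$
\Gamma_{\hat{\mathbf k}}(M)=|M|^2-2|M\hat{\mathbf k}|^2+\left(\beta+\tfrac12\right)(\hat{\mathbf k}\cdot M\hat{\mathbf k})^2 .
$$

The measure $\rho$ is the angular distribution of $|\tilde{\mathbf 1}_\Omega|^2/[(2\pi)^3V]$. It has unit mass by Parseval's theorem.

For every $\hat{\mathbf k}$, the form $\Gamma_{\hat{\mathbf k}}$ has eigenvalues $1,1,0,0,2\beta/3$, whose sum is $5/\kappa$. Hence $\sum_iK_i^{-1}\le5/(\kappa V)$. The inequality between arithmetic and harmonic means gives $\frac15\sum_iK_i\ge\kappa V$, that is, $\overline W\ge\kappa uN$.

## 2. A bound in terms of shadows

From here on, $\langle\cdot\rangle$ denotes the uniform average over unit vectors $\xi$. Let $A(\xi)>0$ be the area of the projection of $\Omega$ on the plane $\xi^\perp$. The sphere with that shadow area has volume

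$$
U(\xi)=\frac{4A(\xi)^{3/2}}{3\sqrt\pi}.
$$

For $\mathbf y\in\xi^\perp$, define the image

$$
p_\xi(\mathbf y)=\int_{-\infty}^{\infty}\xi\cdot\varepsilon(\mathbf y+s\xi)\,\xi\;ds .
$$

It vanishes outside the shadow, and its integral over the plane is $\xi\cdot M\xi$. Its planar Fourier transform, at $\mathbf k\perp\xi$, is $\xi\cdot\eta(\mathbf k)\xi$. For a function on the plane, put

$$
[p]^2=\int\frac{d^2k}{(2\pi)^2}\,|\mathbf k|\,|\tilde p(\mathbf k)|^2 .
$$

We first relate $[p_\xi]^2$ to the elastic energy. Write the integral over $\xi^\perp$ as a three-dimensional integral against $\delta(\mathbf k\cdot\xi)$. At fixed $\mathbf k$, averaging this delta function over $\xi$ gives $1/(2|\mathbf k|)$ times the uniform average over the circle $\xi\perp\mathbf k$.

On that circle, with polar angle $\alpha$,

$$
\xi\cdot\eta\xi=\tfrac12\operatorname{tr}\eta+\eta^\circ_{11}\cos2\alpha+\eta^\circ_{12}\sin2\alpha .
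$$

Its mean squared modulus is $\frac14(|\operatorname{tr}\eta|^2+|\eta^\circ|^2)$. It follows that

$$
\left\langle[p_\xi]^2\right\rangle=\frac\pi4\int\frac{d^3k}{(2\pi)^3}\left(|\eta^\circ|^2+|\operatorname{tr}\eta|^2\right). \tag{S5}
$$

In particular, $[p_\xi]$ is finite for almost every $\xi$. Comparison with equation (S2) gives

$$
E\ge\frac{4\beta_0G}{\pi}\left\langle[p_\xi]^2\right\rangle, \tag{S6}
$$

with equality when $\beta=1$, that is, when $\nu=1/3$.

We next need the Saint-Venant inequality for the half-Laplacian. If a real function $p$ vanishes outside a set of area $\pi R^2$, then

$$
[p]^2\ge\frac{3}{4R^3}\left(\int p\right)^2. \tag{S7}
$$

It follows from two standard facts:

- The symmetric decreasing rearrangement $p^*$ of $|p|$ satisfies $[p^*]\le[p]$ [21].
- The function $\psi=(R^2-|\mathbf y|^2)_+^{1/2}$ on the plane satisfies $(-\Delta)^{1/2}\psi=\pi/2$ in the disk $|\mathbf y|<R$ [22].

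Since $\int\psi=2\pi R^3/3$, we have $[\psi]^2=\pi^2R^3/3$. The function $p^*$ vanishes outside the disk, so the Cauchy–Schwarz inequality gives

$$
\frac\pi2\left|\int p\right|\le\frac\pi2\int p^*=\int p^*(-\Delta)^{1/2}\psi\le[p^*]\,[\psi]\le[p]\,[\psi].
$$

This is equation (S7).

Applied to the images, it reads

$$
[p_\xi]^2\ge\frac{\pi\,(\xi\cdot M\xi)^2}{U(\xi)}. \tag{S8}
$$

Combining equations (S6) and (S8), we obtain for every admissible plastic strain

$$
E[\varepsilon]\ge4\beta_0G\left\langle\frac{(\xi\cdot M\xi)^2}{U(\xi)}\right\rangle. \tag{S9}
$$

As a check, take a sphere at $\nu=1/3$. Then $U=V$ and $\langle(\xi\cdot M\xi)^2\rangle=2|M|^2/15$. Equation (S9) gives $K_i\le15V/8$, which is exactly Mackenzie's value $\kappa V$.

## 3. Derivation of equations (3) and (4)

The functions $Y_i(\xi)=\sqrt{15/2}\;\xi\cdot M_i\xi$ form an orthonormal basis of the spherical harmonics of degree two. Each $Y_i^2$ is therefore a probability density with respect to $\langle\cdot\rangle$.

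Put $h(\xi)=4A(\xi)/S$, so that $U=nV_b\,h^{3/2}$. Since $8\beta_0/15=1/(c\kappa)$, equation (S9) with $M=M_i$ gives

$$
K_i\le\frac{c\kappa\,nV_b}{\langle Y_i^2h^{-3/2}\rangle}\le c\kappa\,nV_b\,y_i^3,\qquad y_i=\left\langle Y_i^2\sqrt h\right\rangle. \tag{S10}
$$

The second step is Jensen's inequality for the convex function $t^{-3}$.

Every line that meets $\Omega$ crosses its boundary at least twice. If $\mathbf m$ is the unit normal to the boundary, then

$$
h(\xi)\le\frac2S\int_{\partial\Omega}|\xi\cdot\mathbf m|\,dS. \tag{S11}
$$

Because $\langle|\xi\cdot\mathbf m|\rangle=1/2$, this implies $\langle h\rangle\le1$.

**The largest eigenvalue.** Fix $\mathbf m$ as the polar axis and put $z=\xi\cdot\mathbf m$. On harmonics of degree two, the quadratic form $\langle Y^2|z|\rangle$ is diagonal in the azimuthal number. The diagonal entries are as follows.

| Azimuthal number | Azimuthal average of $Y^2$ | Integral against $z$ over $[0,1]$ |
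|---|---|---|
| $0$ | $\frac54(3z^2-1)^2$ | $5/8$ |
| $\pm1$ | $\frac{15}2z^2(1-z^2)$ | $5/8$ |
| $\pm2$ | $\frac{15}8(1-z^2)^2$ | $5/16$ |

Thus $\langle Y_i^2|\xi\cdot\mathbf m|\rangle\le5/8$ for every $\mathbf m$. The Cauchy–Schwarz inequality and equation (S11) give

$$
y_i^2\le\langle Y_i^2h\rangle\le\frac54 .
$$

Equation (S10) now gives $K_i\le(5/4)^{3/2}c\kappa\,nV_b$. Together with equation (S3), this proves equation (3).

**The mean eigenvalue.** By equations (S3) and (S10), it suffices to show that $\sum_iy_i^3\le5$.

Put $g=\sqrt h$ and $y=\langle g\rangle$, so that $y^2\le\langle g^2\rangle\le1$. The addition theorem states that

$$
\sum_iY_i(\xi)Y_i(\xi')=5P_2(\xi\cdot\xi'),
$$

where $P_l$ is a Legendre polynomial. Setting $\xi'=\xi$ shows that $\sum_iy_i=5y$.

Let $g_l$ be the component of $g$ of degree $l$. The double average of $g(\xi)g(\xi')P_l(\xi\cdot\xi')$ equals $\langle g_l^2\rangle/(2l+1)$. Using $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$, we find

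$$
\sum_iy_i^2\le\sum_{i,j}\langle Y_iY_jg\rangle^2
=5y^2+\frac{10}7\left(\langle g_2^2\rangle+\langle g_4^2\rangle\right)
\le5y^2+\frac{10}7(1-y^2).
$$

The deviations $d_i=y_i-y$ therefore satisfy

$$
\sum_id_i=0,\qquad \sum_id_i^2\le\frac{10}7(1-y^2). \tag{S12}
$$

For five numbers with zero sum, each square is at most $4/5$ of the sum of squares. Hence

$$
y_i\le y+\sqrt{\tfrac87}\sqrt{1-y^2}\le\sqrt{\tfrac{15}7}<\tfrac32 .
$$

Expanding the cubes and using equation (S12), we obtain

$$
\begin{aligned}
\frac15\sum_iy_i^3&=y^3+\frac15\sum_id_i^2\,(2y+y_i)\\
&\le y^3+\frac27(1-y^2)\left(2y+\frac32\right)\\
&=1-\frac{(1-y)(4+3y^2)}7\ \le\ 1 .
\end{aligned} \tag{S13}
$$

This proves the right side of equation (4).

The argument for the mean used the surface area only through $\langle h\rangle\le1$. Equation (4) therefore remains true when $S$ is replaced by $4\langle A\rangle$, which is smaller for regions that shade themselves. At $\nu=1/3$, its two sides then imply that the ball has the largest volume at given mean shadow area. This agrees with the theorem of ref. [23].

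## 4. Sheets and spheroids

Consider the simple shear $\tau=\sigma(\mathbf e_1\otimes\mathbf e_2+\mathbf e_2\otimes\mathbf e_1)$. Use a uniform plastic strain proportional to $\tau$ and optimize its amplitude. Equations (S1) and (S4) give

$$
W\ge\frac{uN}{q},\qquad q=\int\left[\hat k_3^2+(2\beta+1)\hat k_1^2\hat k_2^2\right]\rho(d\hat{\mathbf k}). \tag{S14}
$$

For an ellipsoid with semiaxes $a_j$, the transform $\tilde{\mathbf 1}_\Omega$ depends only on $\sum_ja_j^2k_j^2$. Hence $\rho$ is the distribution of the direction of $(\xi_1/a_1,\xi_2/a_2,\xi_3/a_3)$, with $\xi$ uniform on the sphere.

For a sheet, take semiaxes $(\delta R,R,R)$. Then

$$
q\le(2\beta+1)\int(1-\hat k_1^2)\,d\rho\le(2\beta+1)\int_0^1\frac{\delta^2\,dz}{z^2+\delta^2}\le\frac\pi2(2\beta+1)\,\delta .
$$

At fixed thickness, $\delta\propto N^{-1/2}$. The energy per bead therefore grows at least as fast as $N^{1/2}$.

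Finally, take $\nu=1/3$ and semiaxes proportional to $(1,1,5/3)$. With $z=\xi_3$,

$$
\zeta(z)\equiv1-\hat k_3^2=\frac{25}{16}-\frac{9}{16}\,\frac1{1-16z^2/25},\qquad
q=\int_0^1\left(1-\zeta+\frac38\zeta^2\right)dz .
$$

The two integrals needed are

$$
\int_0^1\frac{dz}{1-16z^2/25}=\frac54\ln3,\qquad
\int_0^1\frac{dz}{(1-16z^2/25)^2}=\frac{25}{18}+\frac58\ln3 .
$$

They give $\int\zeta\,dz=0.79004$, $\int\zeta^2dz=0.68417$ and $q=0.46653$. The surface area of this spheroid gives

$$
\frac Nn=\frac53\left(\frac12+\frac{25}{24}\arcsin\frac45\right)^{-3/2}=0.93903 .
$$

With $\kappa=15/8$, equation (S14) yields $W>1.07\,\kappa un$.

When $f=0$, growth through similar copies of this spheroid is a route with $F\le\gamma n^x-1.07\,\kappa un$. Hence $\sigma_Y\le\sigma_s/\sqrt{1.07}<0.97\,\sigma_s$, as stated in the main text.
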